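\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Su}{\mathit{Sf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\title{Sunflowers minimise the Tur\'an number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 1980s Chung and Erd\H{o}s asked how small the Tur\'an number $\ex(n,H)$ of an $r$-graph $H$ with $k$ edges can be. The order of magnitude of the answer is known for $r\le 4$. We identify the extremal hypergraphs exactly in every uniformity $r\ge5$, provided that $n\ge C_rk^6$: every minimiser is a sunflower whose kernel has size $\lceil r/2\rceil-1$ or $\lfloor r/2\rfloor$. For odd $r$ the minimiser is unique, and $n\ge C_rk^4$ suffices.

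This determines, up to a constant factor, the size of the largest $r$-graph contained in all $r$-graphs with $n$ vertices and $e$ edges, for $e$ up to order $n^{7r/12}$ when $r$ is even and $n^{(5r-3)/8}$ when $r$ is odd. Contrary to what the $4$-uniform case suggested, one formula covers this whole range. We also show that a polynomial restriction on $k$ is necessary: for large $r$, sunflowers are far from optimal at $k=n^{1/2+\delta}$.
\end{abstract}

\section{Introduction}
For an $r$-graph $H$, let $\ex(n,H)$ be the largest number of edges in an $H$-free $r$-graph on $n$ vertices. Chung and Erd\H{o}s \cite{CE83,CE87} asked for the minimum of $\ex(n,H)$ over all $r$-graphs $H$ with a given number of edges. They phrased the problem in an inverse form. An $r$-graph $H$ is \emph{$(n,e)$-unavoidable} if $\ex(n,H)<e$, and the task is to find $\un_r(n,e)$, the largest number of edges that such an $r$-graph can have.

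Chung and Erd\H{o}s found the order of magnitude of $\un_2$ and $\un_3$ for almost all $e$; the remaining range for graphs was settled in \cite{BDS}. Buci\'c, Dragani\'c, Sudakov and Tran \cite{BDST} solved the $4$-uniform case and repaired a gap in the $3$-uniform one. They showed, for instance, that $\un_4(n,e)\approx\min\{(e/n^2)^{3/4},(e/n)^{1/3}\}$ for $n^2\le e\le n^3$. Their optimal examples are generalised stars which branch twice, and these are polynomially larger than any unavoidable sunflower. For general $r$ they suggested that each interval $n^i\ll e\ll n^{i+1}$ with $i\ge\lfloor r/2\rfloor$ should be a separate regime, typically with two competing bounds. See the survey \cite{K} for more background.

We show that in higher uniformities the answer is much simpler over a long range, and that there one can describe the extremal hypergraphs exactly. The \emph{sunflower} $\Su_r(t,k)$ consists of $k$ edges which contain a common set of size $t$, the \emph{kernel}, and are otherwise disjoint. We call it \emph{balanced} if $t\in\{\lceil r/2\rceil-1,\lfloor r/2\rfloor\}$. So there is one balanced sunflower with $k$ edges when $r$ is odd, and there are two when $r$ is even. Throughout the paper
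\[
\gamma=4 \text{ if $r$ is odd}\qquad\text{and}\qquad \gamma=6\text{ if $r$ is even},
\]
and $f\gg g$ means that $f\ge Cg$ for a large enough constant $C=C(r)$.

\begin{thm}\label{thm:main}
Let $r\ge5$, $k\ge2$ and $n\gg k^\gamma$. If $H$ minimises $\ex(n,H)$ among all $r$-graphs with $k$ edges, then $H$ is a balanced sunflower. The minimum has order $k^{\lceil r/2\rceil}n^{\lfloor r/2\rfloor}$.
\end{thm}

The exponent $\gamma$ does not grow with $r$. Because of this, Theorem~\ref{thm:main} settles a positive proportion of the intervals mentioned above.

\begin{thm}\label{thm:un}
Let $r\ge5$. Put $\alpha=(5r-3)/8$ if $r$ is odd and $\alpha=7r/12$ if $r$ is even.
\begin{enumerate}
\item[\rm(i)] If $1\le e\le n^{\lfloor r/2\rfloor}$, then $\un_r(n,e)\approx1$.
\item[\rm(ii)] If $n^{\lfloor r/2\rfloor}\le e\ll n^\alpha$, then $\un_r(n,e)\approx\big(e/n^{\lfloor r/2\rfloor}\big)^{1/\lceil r/2\rceil}$.
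\end{enumerate}
\end{thm}

Part (i) was noted in \cite{BDST} and is included for completeness. The formula in part (ii) also holds for $r=3$, but it is false for $r=2$ and $r=4$. Thus these two uniformities are the only exceptions.

\subsection{Sunflowers}
The study of $\ex(n,\Su_r(t,k))$ goes back to Duke and Erd\H{o}s \cite{DE}. For fixed $k$ its order was found by Frankl and F\"uredi \cite{FF,F83}. For growing $k$, Brada\v{c}, Buci\'c and Sudakov proved the following conjecture from \cite{BDST}.

\begin{thm}[\cite{BBS}]\label{thm:BBS}
For $0\le t<r$ and $2\le k\le n$ we have $\ex(n,\Su_r(t,k))\approx n^r(k/n)^{\min\{t+1,r-t\}}$.
\end{thm}

For more precise results when the kernel is small, see Kupavskii and Noskov \cite{KN}. By Theorem~\ref{thm:BBS}, balanced sunflowers have Tur\'an number of order $k^{\lceil r/2\rceil}n^{\lfloor r/2\rfloor}$, and no other sunflower has smaller order. Our main task is to compare them with all the remaining hypergraphs. It turns out that there is a gap. Even if $H$ differs from a balanced sunflower in a single edge, its Tur\'an number is larger by a factor of order at least $n/k^\gamma$.

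\begin{thm}\label{thm:gap}
Let $r\ge5$, $k\ge2$ and $n\gg k^4$. If $H$ is an $r$-graph with $k$ edges which is not a balanced sunflower, then
\[
\ex(n,H)\gtrsim \frac{n}{k^\gamma}\cdot k^{\lceil r/2\rceil}n^{\lfloor r/2\rfloor}.
\]
\end{thm}

Our last result shows that the exponent $\gamma$ in Theorem~\ref{thm:main} cannot be replaced by any constant smaller than $2$.

\begin{thm}\label{thm:beyond}
Fix $0<\delta<1/2$ and $r\ge6/\delta^2$. As $n\to\infty$, there is an $r$-graph $H$ with $k=n^{1/2+\delta-o(1)}$ edges such that
\[
\ex(n,H)\le n^{-(1/2-\delta)\delta^2r/6+o(1)}\cdot k^{\lceil r/2\rceil}n^{\lfloor r/2\rfloor}.
\]
\end{thm}

In terms of $\un_r$, for large $r$ the formula of Theorem~\ref{thm:un}(ii) cannot extend past $e=n^{(3/4+o(1))r}$. We do not determine $\un_r(n,e)$ for $e>n^\alpha$.

\subsection{General proof strategy}
As in \cite{CE87,BDST}, we bound $\ex(n,H)$ from below by listing several hosts with many edges and showing that $H$ cannot lie in all of them. For odd $r$ and $n\gg k^{(r+1)/2}$, two classical hosts already suffice: a partial Steiner system, and the family of all edges through a fixed set of $(r-1)/2$ vertices. These have too few edges when $k$ is larger. For even $r$ they also fail to exclude stars like those which are optimal when $r=4$.

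Our hosts come from erasure codes. We split each part of an $r$-partite vertex set into blocks of size a small multiple of $k$. In some parts the code reads the vertex of an edge, in others it reads only the block, and the remaining parts it ignores. We choose the numbers of parts of the three kinds so that a star has no way to distribute its layers among them.

To apply these hosts to an arbitrary $H$, we first show that a constant proportion of its edges form a rooted tree. Only two features of the tree will matter, namely the first and the last level at which it branches. The hosts force these levels to coincide, so $H$ contains a large sunflower. A second application of the same hosts then forces every other edge of $H$ to extend this sunflower.

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} contains three simple lemmas. We build the hosts in Section~\ref{sec:hosts} and prove Theorems~\ref{thm:main}, \ref{thm:un} and~\ref{thm:gap} in Section~\ref{sec:sparse}. Theorem~\ref{thm:beyond} is proved in Section~\ref{sec:dense}, and Section~\ref{sec:conc} lists some open problems.

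\medskip
\noindent\textbf{Notation.} Forbidden hypergraphs have no isolated vertices, and we identify a hypergraph with its edge set. We write $f\lesssim g$ or $g\gtrsim f$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. All such constants depend only on $r$, and $n$ is always large in terms of $r$. An edge of an $r$-partite $r$-graph is viewed as a \emph{word} $z=(z_1,\dots,z_r)$, where $z_v$ is its vertex in part $v$. The \emph{shadow graph} of $H$ joins two vertices if they lie in a common edge of $H$.

\section{Preliminaries}\label{sec:prelim}
The first lemma is the Gilbert--Varshamov bound \cite{G} for alphabets of different sizes. Given finite sets $Q_v$ for $v\in P$, we say that a code $\Gamma\subseteq\prod_{v\in P}Q_v$ \emph{corrects} a set $U\subseteq P$ if any two members of $\Gamma$ which agree outside $U$ are equal.

\begin{lem}\label{lem:GV}
Let $|P|\le r$ and $\Delta\ge1$. Let $\cU$ be a family of subsets of $P$ such that $\prod_{v\in U}|Q_v|\le\Delta$ for all $U\in\cU$. Then some code of density at least $1/(2^r\Delta)$ in $\prod_{v\in P}Q_v$ corrects every $U\in\cU$.
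\end{lem}
\begin{proof}
We may assume that $\emptyset\in\cU$. Choose codewords greedily. Each choice rules out at most $2^r\Delta$ words, including itself.
\end{proof}

The next lemma is a variant, for shadow graphs, of a counting argument of Chung and Erd\H{o}s \cite{CE87}.

\begin{lem}\label{lem:degenerate}
If the shadow graph of an $r$-graph $H$ has a subgraph $F$ of minimum degree at least $4r^2$, then $\ex(n,H)\gtrsim n^{r-1/2}$.
\end{lem}
\begin{proof}
Consider the random graph $G(n,p)$ with $p=n^{-1/r^2}$. Since $e(F)\ge2r^2v(F)$, it contains $F$ with probability at most $n^{v(F)}p^{e(F)}\le n^{-v(F)}\le n^{-r}$. A given $r$-set is a clique with probability at least $n^{-1/2}$. Hence some $F$-free graph on $n$ vertices has at least $(n^{-1/2}-n^{-r})\binom nr$ cliques of size $r$. These cliques form an $H$-free $r$-graph.
\end{proof}

When the vertices of an $r$-graph are linearly ordered, we write an edge $f$ as $f_1<\dots<f_r$. We call the $r$-graph a \emph{tree} if, for any two edges $f$ and $f'$, the equality $f_i=f'_j$ implies that $i=j$ and $(f_1,\dots,f_i)=(f'_1,\dots,f'_i)$.

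\begin{lem}\label{lem:tree}
Let $H$ be an $r$-graph with $k$ edges whose shadow graph has no subgraph of minimum degree at least $4r^2$. Then, for some ordering of its vertices, $H$ contains a tree with at least $2^{-4r^3}k$ edges.
\end{lem}
\begin{proof}
Order the vertices so that each has fewer than $4r^2$ earlier neighbours in the shadow graph. Let each vertex independently select a uniformly random subset of its earlier neighbours. Keep an edge $f$ if $f_i$ selected $\{f_1,\dots,f_{i-1}\}$ for every $i\in[r]$. The kept edges form a tree, and each edge is kept with probability at least $2^{-4r^3}$.
\end{proof}

\section{Three constructions}\label{sec:hosts}
In this section $\ell$ and $M$ are positive integers and $\Omega=\mathbb Z_M\times\mathbb Z_\ell$. The two components of an element of $\Omega$ are its \emph{block} and its \emph{offset}. A \emph{host} is a non-empty set $G\subseteq\Omega^r$, viewed as an $r$-partite $r$-graph on $rM\ell$ vertices. Its \emph{cost} is $|\Omega|^r/|G|$. We want hosts of small cost which avoid the following structures.

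\begin{defn*}
A \emph{type} is a pair of integers $(t,w)$ with $t\ge0$, $w\ge1$ and $t+w\le r$. We always write $s=r-t-w$. A set of words $\cC\subseteq\Omega^r$ is a \emph{$(t,w)$-configuration} if there is a partition $[r]=T\cup Z\cup W$ with $|T|=t$, $|Z|=s$ and $|W|=w$ such that
\begin{enumerate}
\item[(C1)] every coordinate in $T$ is constant on $\cC$;
\item[(C2)] no coordinate in $Z$ is constant on $\cC$;
\item[(C3)] every coordinate in $W$ takes more than $\ell$ values on $\cC$;
\item[(C4)] some two words of $\cC$ differ precisely in the coordinates of $W$.
\end{enumerate}
The type is \emph{balanced} if $s=0$ and $t\in\{\lceil r/2\rceil-1,\lfloor r/2\rfloor\}$.
\end{defn*}

Note that, by (C3), the values of a coordinate in $W$ cannot all lie in one block. The aim of this section is the following statement.

\begin{prop}\label{prop:hosts}
Let $r\ge5$ and $M\ge\ell^3$. For every type $(t,w)$ which is not balanced, there is a host of cost $\lesssim M^{\lceil r/2\rceil-1}\ell^{\gamma-1}$ containing no $(t,w)$-configuration.
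\end{prop}

Our first construction is efficient when $t$ is small.

\begin{lem}\label{lem:first}
For every type $(t,w)$ there is a host of cost $\lesssim M^{t+1}\ell^s$ containing no $(t,w)$-configuration.
\end{lem}
\begin{proof}
Fix $P\subseteq[r]$ of size $t+1$. By Lemma~\ref{lem:GV} there is a code $\Gamma\subseteq\mathbb Z_\ell^P$ of density $\gtrsim\ell^{-s}$ which corrects all sets of size at most $s$. Let $G$ consist of the words whose blocks on $P$ are all $0$ and whose offsets on $P$ form a member of $\Gamma$. It has the required cost.

Suppose that $\cC\subseteq G$ is a $(t,w)$-configuration. By (C3) the set $P$ is disjoint from $W$. So, within $P$, two words of $\cC$ can differ only on $P\cap Z$. Since $\Gamma$ corrects this set, all words of $\cC$ agree on $P$. Now (C2) gives $P\subseteq T$, which is impossible as $|P|>t$.
\end{proof}

The other two constructions treat different parts differently. Given $R\subseteq P\subseteq[r]$, the \emph{label} of a word $z$ is the vector indexed by $P$ whose entry at $v$ is $z_v$ if $v\in R$, and is the block of $z_v$ if $v\in P\setminus R$. On a set $U\subseteq P$ the label takes $M^{|U|}\ell^{|U\cap R|}$ possible values. All labels belong to equally many words, so a code of labels defines a host of the same density.

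\begin{lem}\label{lem:second}
For every type $(t,w)$ and every integer $\rho\ge0$ there is a host of cost
\[
\lesssim\max\{M^w\ell^\rho,\ M^{r-w+1-\rho+s}\ell^s\}
\]
containing no $(t,w)$-configuration.
\end{lem}
\begin{proof}
Fix $R\subseteq P\subseteq[r]$ with $|P|=r-w+1$ and $|R|=\min\{\rho,|P|\}$. Use Lemma~\ref{lem:GV} to choose a code of labels which corrects
\begin{enumerate}
\item[(a)] every subset of $P$ of size at most $w$, and
\item[(b)] if $R\ne P$, every subset of $P$ with at most $s$ elements in $R$.
\end{enumerate}
The label takes at most $M^w\ell^\rho$ values on a set in (a), and at most $M^{|P|-\rho+s}\ell^s$ values on a set in (b). So the words whose labels lie in the code form a host $G$ of the required cost.

Suppose that $\cC\subseteq G$ is a $(t,w)$-configuration. By (a), the two words in (C4) have the same label. They differ in every coordinate of $W$, so $W\cap R=\emptyset$. Since $|W|+|P|>r$, there is some $v\in W\cap(P\setminus R)$, and in particular $R\ne P$. As $R\subseteq T\cup Z$, any two words of $\cC$ differ in at most $s$ coordinates of $R$. By (b), all words of $\cC$ therefore have the same label. Then their $v$-th coordinates lie in one block, contradicting (C3).
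\end{proof}

These two constructions leave out exactly one type, which occurs only for even $r$. The next lemma deals with it, and is the only step of the argument which fails for $r=4$.

\begin{lem}\label{lem:third}
Let $r=2h$ with $h\ge3$. There is a host of cost $\lesssim M^{h-1}\ell^5$ containing no $(h-1,h)$-configuration.
\end{lem}
\begin{proof}
Split $[r]$ into sets $P$ and $Q$ of size $h$, and fix $R\subseteq P$ of size $3$. By Lemma~\ref{lem:GV} there is a code $\Gamma$ of labels, of density $\gtrsim M^{-(h-2)}\ell^{-3}$, which corrects all subsets of $P$ of size at most $h-2$. For $\sigma\in\mathbb Z_\ell$, consider the words $z$ such that
\begin{itemize}
\item the label of $z$ lies in $\Gamma$,
\item the offsets of $z$ on $P$ sum to $\sigma$, and
\item $\sum_{v\in Q}z_v=0$ in the group $\Omega$.
\end{itemize}
For some $\sigma$ they form a host $G$ of cost $\lesssim M^{h-2}\ell^3\cdot\ell\cdot M\ell=M^{h-1}\ell^5$.

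Two words of $G$ cannot differ in exactly one coordinate of $Q$. They cannot differ in exactly one coordinate of $P$ either. Indeed, as $h-2\ge1$, the first condition would force the two blocks to be equal, and the second would do the same for the offsets.

Suppose that $\cC\subseteq G$ is an $(h-1,h)$-configuration, so that $|Z|=1$, and let $p=|W\cap P|$. By (C4) and the previous paragraph, $p\notin\{1,h-1\}$. If $p\in\{0,h\}$, then one of $P,Q$ equals $T\cup Z$. By (C1) and (C2), two words of $\cC$ differ in exactly one coordinate of this set, which is again impossible. If $p=h-2$, then $W$ meets $R$. The two words in (C4) then have distinct labels which agree outside $W\cap P$, contrary to the choice of $\Gamma$. Finally, suppose that $2\le p\le h-3$. Then $|P\setminus T|\le h-2$, so all words of $\cC$ have the same label. This contradicts (C3) for any coordinate in $W\cap P$.
\end{proof}

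\begin{proof}[Proof of Proposition~\ref{prop:hosts}]
Let $h=\lceil r/2\rceil$ and write $r=2h-1+\eps$ with $\eps\in\{0,1\}$, so that $\gamma-1=3+2\eps$. Put $i=h-1-t$ and $j=h-w$. Then $s=i+j+\eps$. Since $M\ge\ell^3$, we have
\begin{equation}\label{eq:cost}
M^{h-c}\ell^{3c+2\eps}\le M^{h-1}\ell^{\gamma-1}\qquad\text{for all }c\ge1.
\end{equation}

\emph{Case (i): $i\ge1$ and $j\le2i$.} Lemma~\ref{lem:first} gives a host of cost $\lesssim M^{h-i}\ell^s$. As $s\le3i+\eps$, we are done by \eqref{eq:cost} with $c=i$.

\emph{Case (ii): $j\ge1$ and $j\ge2i$.} Apply Lemma~\ref{lem:second} with $\rho=3j+2\eps$. We have $r-w+1-\rho+s=h-(j-i)$, so the cost is
\[
\lesssim\max\{M^{h-j}\ell^{3j+2\eps},\ M^{h-(j-i)}\ell^s\}.
\]
The case assumption gives $j-i\ge1$ and $s\le3(j-i)+\eps$. Hence \eqref{eq:cost} bounds both terms.

\emph{Case (iii): $i\le0$ and $j\le0$.} This is the only remaining case, and here $0\le s\le\eps$. If $s=0$, then $i\in\{0,-\eps\}$ and the type is balanced. So $s=\eps=1$ and $i=j=0$, and Lemma~\ref{lem:third} applies.
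\end{proof}

\section{Unavoidability, the sunflower regime}\label{sec:sparse}
We now show that only balanced sunflowers can be embedded in all of our hosts.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $h=\lceil r/2\rceil$. We need to show that $\ex(n,H)\gtrsim n^{r-h+1}k^{h-\gamma}$. The right-hand side is at most $n^{r-1}$, so by Lemma~\ref{lem:degenerate} we may assume that $H$ satisfies the hypothesis of Lemma~\ref{lem:tree}. Set
\[
c=2^{-4r^3}(r!)^{-r^2},\qquad \ell=\max\{1,\lceil ck\rceil-1\},\qquad M=\lfloor n/(r\ell)\rfloor.
\]
Then $ck/2\le\ell\le k$. As $n\gg k^4$, we also have $M\ge\ell^3$ and $M\ell\approx n$. For each type $(t,w)$ which is not balanced, let $G_{t,w}$ be the host from Proposition~\ref{prop:hosts}. There are at most $r^2$ of these hosts. Each has at most $n$ vertices, and its number of edges is
\[
\gtrsim\frac{(M\ell)^r}{M^{h-1}\ell^{\gamma-1}}=(M\ell)^{r-h+1}\ell^{h-\gamma}\approx n^{r-h+1}k^{h-\gamma}.
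\]
So we are done if one of them is $H$-free. Suppose instead that $H$ embeds in each $G_{t,w}$, and fix one embedding for each. We will deduce that $H$ is a balanced sunflower.

\begin{claim}\label{cl:large}
$H$ contains a balanced sunflower with more than $\ell$ edges.
\end{claim}
\begin{proof}
If $\ell=1$, take any two edges of $H$ and let $t$ be the size of their intersection. Under any embedding into a host they become a $(t,r-t)$-configuration. Hence this type is balanced, as required.

Otherwise $\ell<ck$. Let $H_1\subseteq H$ be the tree given by Lemma~\ref{lem:tree}. Each of our embeddings assigns a permutation of $[r]$ to an edge $f\in H_1$, recording the parts which receive $f_1,\dots,f_r$. By the pigeonhole principle there is $H_2\subseteq H_1$ with at least $ck>\ell$ edges such that, for each host, this permutation is the same for all edges of $H_2$.

Let $t$ be the minimum and $r-w$ the maximum of $|f\cap f'|$ over distinct $f,f'\in H_2$. Since $H_2$ is a tree, all its edges agree in the first $t$ positions, and any two of them differ in each of the last $w$ positions. A pair attaining the minimum differs in every position after the first $t$. A pair attaining the maximum differs precisely in the last $w$ positions. So the image of $H_2$ in each of our hosts is a $(t,w)$-configuration. It follows that $(t,w)$ is balanced. In particular $t=r-w$, and $H_2$ is a balanced sunflower.
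\end{proof}

Let $S$ be the sunflower from Claim~\ref{cl:large} and let $K$ be its kernel. Under any embedding of $H$ into a host, $K$ occupies $|K|$ different parts. In each of the other parts the edges of $S$ have distinct vertices, so more than $\ell$ vertices in total.

\begin{claim}\label{cl:kernel}
Every edge of $H$ contains $K$.
\end{claim}
\begin{proof}
Suppose that $f\in H$ does not contain $K$. Given an embedding of $H$ into a host, let $T$ be the set of parts occupied by $K\cap f$, let $Z$ be the set of parts occupied by $K\setminus f$, and let $W$ consist of the remaining parts. The image of $S\cup\{f\}$ satisfies (C1). The edge $f$ together with any edge of $S$ witnesses (C2), and $S$ witnesses (C3) and (C4). So this image is a configuration of type $(|K\cap f|,r-|K|)$. This type is not balanced, because $Z\ne\emptyset$. Taking the host of this type gives a contradiction.
\end{proof}

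\begin{claim}\label{cl:petals}
Any two distinct edges of $H$ intersect precisely in $K$.
\end{claim}
\begin{proof}
Otherwise, by Claim~\ref{cl:kernel}, there are distinct $f,f'\in H$ with $f\cap f'\supsetneq K$. Given an embedding, let $T$ be the set of parts occupied by $K$, let $Z$ be the set of parts occupied by $(f\cap f')\setminus K$, and let $W$ consist of the remaining parts. The image of $S\cup\{f,f'\}$ satisfies (C1). This time $S$ witnesses (C2) and (C3), while $f$ and $f'$ witness (C4). We obtain a configuration of type $(|K|,r-|f\cap f'|)$. Again $Z\ne\emptyset$, which gives a contradiction.
\end{proof}

Thus $H$ is a sunflower with kernel $K$, and so it is balanced. This contradicts the assumption of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BBS}, a balanced sunflower with $k$ edges has Tur\'an number $\approx k^{\lceil r/2\rceil}n^{\lfloor r/2\rfloor}$. When $n\gg k^\gamma$, Theorem~\ref{thm:gap} shows that every other $r$-graph with $k$ edges has a strictly larger Tur\'an number.
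\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
For (ii), let $x=(e/n^{\lfloor r/2\rfloor})^{1/\lceil r/2\rceil}\ge1$ and let $C=C(r)$ be large. Since $\alpha=\lfloor r/2\rfloor+\lceil r/2\rceil/\gamma$, the assumption $e\ll n^\alpha$ allows us to apply Theorem~\ref{thm:main} with $k=\lceil Cx\rceil$. It shows that every $r$-graph with at least $k$ edges has Tur\'an number at least $e$, so $\un_r(n,e)<k$. Conversely, by Theorem~\ref{thm:BBS}, a balanced sunflower with $\max\{1,\lfloor x/C\rfloor\}$ edges is $(n,e)$-unavoidable. Part (i) follows from (ii), since $\un_r(n,e)$ is non-decreasing in $e$ and a single edge is always unavoidable.
\end{proof}

\section{Unavoidability, beyond sunflowers}\label{sec:dense}
In this section we prove Theorem~\ref{thm:beyond}. Our example is a star which branches twice, at two levels far apart from each other. To embed it in an $r$-partite $r$-graph, we must decide which parts receive which layers of the star. We first solve this as a problem about submodular functions, and then apply the solution to the entropy of a random edge.

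\subsection{Closed sets}
A \emph{rank function} on a finite set $E$ is a non-decreasing submodular function $\phi:2^E\to\mathbb R$ with $\phi(\emptyset)=0$ and $\phi(\{v\})\le1$ for all $v$. Its \emph{deficiency} is $|E|-\phi(E)\ge0$. We write $\phi(v\mid S)=\phi(S\cup\{v\})-\phi(S)$. By submodularity, this is non-increasing in $S$.

Let $0<\theta<1$. A set $S\subseteq E$ is \emph{$\theta$-closed} if $\phi(v\mid S)\ge\theta$ for all $v\in E\setminus S$. Intersections of $\theta$-closed sets are $\theta$-closed. A \emph{$\theta$-sequence} is a sequence of distinct elements $v_1,\dots,v_N$ such that
\[
c_i:=\phi\big(v_i\mid E\setminus\{v_1,\dots,v_i\}\big)<\theta\qquad\text{for all }i.
\]
Let $\nu_\theta(\phi)$ be the maximum length of a $\theta$-sequence. Restricting $\phi$ to $E\setminus\{v_1,\dots,v_j\}$ lowers the deficiency by exactly $\sum_{i\le j}(1-c_i)$. In particular,
\begin{equation}\label{eq:nu}
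\nu_\theta(\phi)\le\frac{|E|-\phi(E)}{1-\theta}.
\end{equation}

We use the following theorem of Frankl and Katona.

\begin{thm}[\cite{FK}]\label{thm:FK}
Let $A_1,\dots,A_z$ be subsets, not necessarily distinct, of a set of size $z-1$. Then $|\bigcap_{i\in I}A_i|=|I|-1$ for some non-empty $I\subseteq[z]$.
\end{thm}

The next lemma is the argument used for sunflowers in \cite{FF,BBS}, stated for rank functions.

\begin{lem}\label{lem:closed}
If $z$ is an integer with $\nu_\theta(\phi)<z\le|E|-\nu_\theta(\phi)$, then there is a $\theta$-closed set of size $|E|-z$.
\end{lem}
\begin{proof}
Let $\cl(S)$ be the smallest $\theta$-closed set containing $S$. It is obtained from $S$ by repeatedly adding an element whose conditional rank, given the current set, is less than $\theta$. Let $B$ be a minimal set with $\cl(B)=E$, and let $X=E\setminus B$. The elements of $X$, in the reverse of the order in which they are added, form a $\theta$-sequence. So $|X|\le z-1$ and $|B|\ge z$.

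By minimality, for each $b\in B$ the complement of $\cl(B\setminus\{b\})$ has the form $\{b\}\cup Y_b$ with $Y_b\subseteq X$. Add dummy elements to $X$ to obtain a set $X'$ of size $z-1$, and apply Theorem~\ref{thm:FK} to $z$ of the sets $X'\setminus Y_b$. We get $I\subseteq B$ with $|I|+|\bigcup_{b\in I}Y_b|=z$. Then $\bigcap_{b\in I}\cl(B\setminus\{b\})$ is the required set.
\end{proof}

For the rest of the section, fix $0<\delta<1/2$ and $r\ge6/\delta^2$, and put
\[
q=\tfrac12+\delta,\qquad m=\big(\tfrac12+\tfrac{\delta^2}4\big)r,\qquad d=(1-q)m,\qquad t=\lfloor r-m\rfloor-1,\qquad w=\Big\lfloor\frac d{1-\delta}\Big\rfloor+1.
\]
Note that $r-t\ge m+1$, that $0<m-t\le\delta^2r/2+2$, and that $t\ge r/4$ since $r\ge24$.

\begin{lem}\label{lem:chain}
Let $\phi$ be a rank function on $[r]$ with deficiency at most $d$. Then there are sets $S\subseteq T\subseteq[r]$ with $|S|=t$ and $|T|=r-w$ such that
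\[
\phi(v\mid S)\ge\tfrac12\ \text{ for }v\in T\setminus S,\qquad\quad \phi(v\mid S)\ge q\ \text{ and }\ \phi(v\mid T)\ge\delta\ \text{ for }v\notin T.
\]
\end{lem}
\begin{proof}
We first find a set $Z$ with $|Z|\le\delta r/2$ such that $E=[r]\setminus Z$ is $\frac12$-closed and
\begin{equation}\label{eq:Z}
\nu_q(\phi|_E)\le\min\{t,\ m-|Z|\}.
\end{equation}
If $\nu_q(\phi)\le t$, take $Z=\emptyset$. Otherwise, take a $q$-sequence $v_1,\dots,v_N$ with $N>t$. Any non-empty set $Y$ of its terms contains an element $v$ with $\phi(v\mid[r]\setminus Y)<q$, namely the last one. So, working from $i=N$ downwards, we may reorder the sequence so that it is still a $q$-sequence and $v_i$ minimises $\phi(v\mid[r]\setminus\{v_1,\dots,v_i\})$ over $v\in\{v_1,\dots,v_i\}$.

Let $p$ be the number of indices with $c_i<1/2$. Then $(1-q)N+\delta p\le\sum_i(1-c_i)\le d$, so $p\le(m-t)(1-q)/\delta$. Therefore
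\[
\lceil m-t\rceil+p\le\frac{m-t}{2\delta}+1\le\frac{\delta r}4+\frac1\delta+1\le\frac{\delta r}2<N.
\]
Hence there is an index $j$ with $m-t\le j\le\delta r/2$ and $c_j\ge1/2$. Let $Z=\{v_1,\dots,v_j\}$. By our choice of ordering, $E=[r]\setminus Z$ is $\frac12$-closed. The deficiency of $\phi|_E$ is at most $(1-q)(m-j)$, so \eqref{eq:nu} gives \eqref{eq:Z}.

By \eqref{eq:Z} and the inequality $|E|-t\ge m+1-|Z|$, Lemma~\ref{lem:closed} applies to $\phi|_E$ with $z=|E|-t$. It gives a set $S\subseteq E$ of size $t$ such that $\phi(v\mid S)\ge q$ for all $v$ in $E'=E\setminus S$.

Now consider the rank function $\psi(U)=\phi(U\cup S\cup Z)-\phi(S\cup Z)$ on $E'$. Its deficiency is at most $d$, so $\nu_\delta(\psi)\le d/(1-\delta)<w$. Moreover,
\[
w+\nu_\delta(\psi)\le\frac{1-2\delta}{1-\delta}\,m+1\le(1-\delta)m+1\le m+1-\frac{\delta r}2\le|E'|.
\]
A second application of Lemma~\ref{lem:closed} gives $W\subseteq E'$ of size $w$ such that $\phi(v\mid[r]\setminus W)\ge\delta$ for all $v\in W$. Put $T=[r]\setminus W$. The conditions for $v\notin T$ hold since $W\subseteq E'$. An element $v\in T\setminus S$ lies either in $E'$, where $\phi(v\mid S)\ge q$, or in $Z$, where $\phi(v\mid S)\ge\phi(v\mid E)\ge1/2$.
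\end{proof}

\subsection{Embedding a star}
We need a standard regularisation. If $G$ is an $r$-partite $r$-graph and $S\subseteq[r]$, the \emph{$S$-degree} of a word $z\in G$ is the number of words of $G$ which agree with $z$ on $S$. Let $L=(1+r\log_2n)^{2^r}$ and $\Lambda=2^{r+2}r^rL$, so that $\Lambda=n^{o(1)}$.

\begin{lem}\label{lem:regular}
Every $r$-graph with $n$ vertices and $e\ge1$ edges has an $r$-partite subgraph with at least $e/\Lambda$ edges in which, for each $S\subseteq[r]$, any two $S$-degrees differ by a factor of at most $\Lambda$.
\end{lem}
\begin{proof}
A random partition gives an $r$-partite subgraph $G_0$ with at least $e/r^r$ edges. By the pigeonhole principle there are numbers $D_S$ and a set $G_1\subseteq G_0$ of at least $|G_0|/L$ words whose $S$-degrees in $G_0$ lie in $[D_S,2D_S)$ for every $S$. The words of $G_1$ have at most $|G_0|/D_S$ different restrictions to $S$. As long as some word of $G_1$ has current $S$-degree less than $D_S/(2^{r+1}L)$ for some $S$, delete all words which agree with it on $S$. In total at most $|G_0|/(2L)$ words are deleted, and the remaining ones form the required subgraph.
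\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Let $A=\lfloor n^{1/2}/(32r\Lambda^2)\rfloor$ and $B=\lfloor n^\delta/(32r\Lambda^2)\rfloor$. Take pairwise disjoint sets $K$, $K_i$ and $K_{ij}$, for $i\in[A]$ and $j\in[B]$, of sizes $t$, $r-t-w$ and $w$ respectively. Let $H$ have the edges $K\cup K_i\cup K_{ij}$. It has $k=AB=n^{q-o(1)}$ edges. We will show that $\ex(n,H)\le\Lambda n^{r-d}$. This suffices, because $k^{\lceil r/2\rceil}n^{\lfloor r/2\rfloor}=n^{r-(1-q)\lceil r/2\rceil-o(1)}$ and
\[
d-(1-q)\lceil r/2\rceil\ge(1-q)\Big(\frac{\delta^2r}4-\frac12\Big)\ge(1-q)\frac{\delta^2r}6.
\]

Consider an $r$-graph with $n$ vertices and at least $\Lambda n^{r-d}$ edges, and let $X$ be a uniformly random word of the subgraph given by Lemma~\ref{lem:regular}. For $U\subseteq[r]$, let $\phi(U)$ be the Shannon entropy, to base $n$, of the restriction $X_U$. Then $\phi$ is a rank function with deficiency at most $d$. The probabilities of the possible values of $X_U$ are within a factor $\Lambda$ of each other, and hence of $n^{-\phi(U)}$. Therefore, for every possible value $x$ of $X_U$, every $v\notin U$ and every vertex $y$,
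\begin{equation}\label{eq:conditional}
\mathbb P(X_v=y\mid X_U=x)\le\Lambda^2n^{-\phi(v\mid U)}.
\end{equation}

Let $S\subseteq T$ be given by Lemma~\ref{lem:chain}, and fix a possible value of $X_S$. Conditionally on this value, sample $2A$ independent copies of $X_T$. Conditionally on the $i$-th copy, sample $2B$ independent copies $X^{i1},\dots,X^{i,2B}$ of $X$, independently for different $i$. Call the pair $(i,j)$ \emph{bad} if $X^{ij}$ agrees with some $X^{i'j'}$, $i'\ne i$, in a coordinate outside $S$, or with some $X^{ij'}$, $j'\ne j$, in a coordinate outside $T$. By \eqref{eq:conditional} and Lemma~\ref{lem:chain}, a given pair is bad with probability at most
\[
r\Lambda^2\big(2An^{-1/2}+4ABn^{-q}+2Bn^{-\delta}\big)\le\frac14.
\]
So in some outcome at most $AB$ of the $4AB$ pairs are bad. In this outcome at least $A$ values of $i$ each belong to at least $B$ pairs which are not bad. The corresponding words contain a copy of $H$.
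\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}
We have shown that, for $r\ge5$ and $n\gg k^\gamma$, the $r$-graphs with $k$ edges which are hardest to avoid are balanced sunflowers. The proof also explains the $4$-uniform exception. For $r=4$, Lemmas~\ref{lem:first} and~\ref{lem:second} exclude every unbalanced type other than $(1,2)$, and this is precisely the type of the optimal star in \cite{BDST} for $n^2\le e\le n^3$.

The first question left open is how far the sunflower regime extends.

\begin{qn}
Let $q_r$ be the supremum of those $q\le1$ for which a sunflower minimises $\ex(n,H)$ among $r$-graphs with $k$ edges whenever $n$ is large and $2\le k\le n^q$. What is $q_r$? For large $r$, does its behaviour depend on the parity of $r$?
\end{qn}

Our results give $q_r\ge1/4$ for odd $r\ge5$, $q_r\ge1/6$ for even $r\ge6$, and $q_r\le1/2+\sqrt{6/r}$. For even $r$ and $k^4\ll n\le k^6$, Theorem~\ref{thm:gap} still shows that sunflowers are optimal up to a factor $O(k^6/n)$, which is $O(\sqrt n)$ regardless of $r$. Theorem~\ref{thm:beyond} suggests that, once sunflowers stop being optimal, one should look at stars whose branching levels are far apart.

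For even $r$, Theorem~\ref{thm:main} leaves two candidates for the minimiser. Their Tur\'an numbers have the same order, so choosing between them is a question about leading constants in the Duke--Erd\H{o}s problem.

\begin{qn}
Let $h\ge3$ and $n\gg k^6$. Which of $\ex(n,\Su_{2h}(h-1,k))$ and $\ex(n,\Su_{2h}(h,k))$ is smaller?
\end{qn}

\end{document}
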